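# Optimal dividend bands for a general Lévy risk process with a penalty at ruin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study de Finetti's dividend problem with a penalty at ruin for a Lévy risk process that may jump in both directions. We prove that a band strategy is optimal and that the value function is the unique solution of the HJB equation in a pointwise sense. This removes the assumption of spectral negativity from the theorem of Avram, Palmowski and Pistorius. Apart from integrability, we need one hypothesis, which concerns only compound Poisson claims whose law has atoms and cannot be dropped. We deduce that, without penalty, a single barrier is optimal whenever the downward jumps have a log-convex tail. This proves a conjecture of Yuen and Yin. We also show that every band strategy with a highest barrier is optimal in some Cramér–Lundberg model with a smooth claim density. An explicit model with infinitely many bands answers a question of Avram, Palmowski and Pistorius. Fixed transaction costs are treated as well.

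## 1. Dividend control in Lévy risk models

In the Cramér–Lundberg model the surplus of an insurer is
$$X_t=x+ct-\sum_{k=1}^{N_t}C_k ,$$
where $c$ is the premium rate, $N$ is a Poisson process and the claims $C_k$ are i.i.d. and positive. Allowing a Brownian perturbation and infinitely many small claims leads to the spectrally negative Lévy processes. Allowing random gains as well leads to a general Lévy process, which is the setting of this paper.

*The dividend problem.* Following de Finetti [8], the company pays cumulative dividends $D$ and is ruined when the reserves $U=X-D$ become negative. It maximizes the expected discounted dividends, less a penalty that depends on the deficit at ruin.

*Band strategies.* For the Cramér–Lundberg model, Gerber [9] proved that a band strategy is optimal; see also Azcue and Muler [4] and Schmidli [18]. Avram, Palmowski and Pistorius [3, Theorems 11.3 and 12.1] treated spectrally negative processes with a penalty and fixed costs. They built the bands one at a time from scale functions, and characterized the value function as a stochastic solution of the Hamilton–Jacobi–Bellman (HJB) equation.

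With upward jumps there are no scale functions, and the value in each band depends on all the bands above it. Two-sided jumps have been handled when ruin is prevented by capital injections (Noba [15]), but that problem is concave and the problem with ruin is not. Our main result, Theorem 3.2, gives the optimality of a band strategy and the HJB characterization for general Lévy processes. It also shows that there is always a highest barrier, which [3, Proposition 4.5] gives for finite Lévy measures. Unlike [3], we obtain no formula for the band levels.

*Single barriers.* In the spectrally negative case, a criterion for the optimality of one barrier was found by Avram et al. [2]. It is met if the Lévy density is completely monotone (Loeffen [13]), if the density is log-convex (Kyprianou et al. [12]), or if the tail is log-convex (Loeffen and Renaud [14], who allow an affine penalty). In the spectrally positive case a barrier is always optimal (Bayraktar et al. [6]).

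For two-sided processes, results for special classes of upward jumps are stated in [20, 21]; Noba [15] observes that their proofs appear to be flawed. Yuen and Yin [21, Section 5] conjectured that a barrier is optimal for arbitrary upward jumps if the downward jumps have a log-convex density. Theorem 6.1 proves this under the weaker condition of a log-convex tail, and allows a penalty.

*The number of bands.* Optimal strategies with two bands were found in [4], and with four by Albrecher and García Flores [1]. Infinitely many bands are known to occur for diffusions [19] and under a bound on the dividend rate [5]. For the present problem, an explicit example was asked for in [3, Remark 11.4]. Example 9.1 provides one, and Theorem 7.1 shows that every structure permitted by Theorem 3.2 occurs.

*Fixed costs.* If each payment has a fixed cost, the problem is one of impulse control. Theorem 8.1 solves it, by classical methods, for Lévy processes that are not compound Poisson. These include all the processes considered in [3].

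*The method.* As Gerber [9] did, we approximate by problems in discrete time. The main step is to compare the generator at a point $x$ with the generator at the level to which it is optimal to pay down from $x$. Translation invariance gives a favorable sign to the contribution of every jump that causes no ruin, and in particular to every upward jump. The result is a bound in the spirit of the Lewy–Stampacchia inequality for obstacle problems. It takes the place of smooth fit.

*Contents.* Sections 2 and 3 state the problem and the main result. Section 4 contains the verification argument, and Section 5 constructs the solution. Single barriers, general band structures and fixed costs are treated in Sections 6, 7 and 8. Section 9 gives two examples. One proof is deferred to the Appendix.

## 2. The control problem and band strategies

Let $X$ be a Lévy process with its augmented natural filtration, started from $x\in\mathbb R_+=[0,\infty)$ under $\mathbb P_x$. Its generator is
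$$\Gamma f(x)=\gamma f'(x)+\frac{\sigma^2}{2}f''(x)+\int\big[f(x+z)-f(x)-zf'(x)\mathbf 1_{\{|z|\le1\}}\big]\nu(dz).\tag{2.1}$$
Write $\bar\nu(x)=\nu((-\infty,-x))$ for the tail of the downward jumps, and $\overline X_t=\sup_{s\le t}X_s$. Fix a discount rate $q>0$.

A *penalty* is a nondecreasing right-continuous function $w:(-\infty,0]\to(-\infty,0]$ that is continuous at $0$. We assume throughout that
$$\int_{z>1}z\,\nu(dz)+\int_{z<-1}|w(z)|\,\nu(dz)<\infty.\tag{2.2}$$
No net profit condition is imposed. The letter $C$ denotes finite constants that may change from line to line.

We say that $X$ is of

- *type I* if $0$ is regular for $(-\infty,0)$;
- *type II* if $0$ is irregular for $(-\infty,0)$ and $\bar\nu(0)=\infty$;
- *type III* if $0$ is irregular for $(-\infty,0)$ and $\bar\nu(0)<\infty$.

A process of type II or III has bounded variation and drift $d\ge0$ [11, Theorem 6.5]. Thus a process of type III is a subordinator minus compound Poisson claims.

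**Definition 2.1.** A *strategy* is an adapted, nondecreasing, right-continuous process $D$ with $D_{0-}=0$ and
$$D_r\le D_{t-}\vee\sup_{t\le s\le r}X_s,\qquad 0\le t\le r.\tag{2.3}$$
With $U=X-D$ and $\tau=\inf\{t\ge0:U_t<0\}$, put
$$v_D(x)=\mathbb E_x\Big[\int_{[0,\tau]}e^{-qt}dD_t+e^{-q\tau}w(U_\tau)\Big],\qquad v_*(x)=\sup_Dv_D(x).$$

Condition (2.3) says that no payment leaves the reserves negative, so ruin is exogenous. A payment that empties the reserves is counted even if ruin follows instantly. Terms discounted at an infinite time are zero.

**Lemma 2.2.** *Let $D$ be a strategy.*

(i) *We have $D\le\overline X$, and $U_t\ge0$ whenever $\Delta D_t>0$. On $\{\tau<\infty\}$ we have $U_\tau\ge\Delta X_\tau\wedge0$, and $U_\tau<0$ if $X$ is of type III.*

(ii) *Put*
$$Z=\int_0^\infty qe^{-qt}\overline X_t\,dt,\qquad Z'=|w(-1)|+\sum_{t>0}e^{-qt}|w(\Delta X_t)|\mathbf 1_{\{\Delta X_t<-1\}}.$$
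*Then $\int_{[0,\infty)} e^{-qt}dD_t\le Z$, $\sup_te^{-qt}U_t\le Z$ and $e^{-q\tau}|w(U_\tau)|\le Z'$. Moreover,*
$$\mathbb E_0\overline X_t\le C(\sqrt t+t),\qquad \mathbb E_xZ\le x+C,\qquad \mathbb E_xZ'\le C.$$

(iii) *If $X$ is of type I or II, or if $w$ is constant, then $v_*(0)\ge w(0)$.*

*Proof.* (i) The first two statements are cases of (2.3), and they give the third. A process of type III is nondecreasing for a short while after any time. By (2.3), $U_\tau=0$ would then force $U\ge0$ just after $\tau$, which is impossible.

(ii) The pathwise bounds follow from (i) and integration by parts. The moment bounds follow from Doob's inequality for the martingale part and the compensation formula for the jumps of size greater than one.

(iii) For types I and II, the strategy $D=\overline X$ has $\tau=0$ and $U_0=0$. For constant $w$, pay nothing. $\square$

The constants in (ii) depend only on $q$, $w$, and bounds for $|\gamma|$, for $\sigma^2+\int_{|z|\le1}z^2\nu(dz)$ and for the integrals in (2.2).

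Since bands may accumulate, we describe a band strategy by the set of levels that it forbids. For an open set $L\subset(0,\infty)$, let
$$p(x)=p_L(x)=\max\{y\le x:y\notin L\}.$$
Let $D^N$ pay only at the times $k2^{-N}$, $k\ge0$, at which it lowers the reserves from their current level $y$ to $p(y)$. Put $U^N=X-D^N$.

**Lemma 2.3.** *The $D^N$ are strategies and increase to a limit $D^\infty$. The process $D^L_t:=D^\infty_{t+}$ is a strategy. It is the smallest nonnegative, nondecreasing, right-continuous process $D$ such that $X_t-D_t\notin L$ for all $t$.*

*Proof.* The map $p$ is nondecreasing and $p(y)\le y$, so induction over the finer grid gives $U^{N+1}\le U^N$. A payment of $D^N$ leaves nonnegative reserves, so $D^N$ satisfies (2.3). As $D^N\le D^L$, we get $D^N_r\le D^L_{t-}\vee\sup_{[t,r]}X$. Letting $N\to\infty$ and taking right limits in $r$ proves (2.3) for $D^L$.

Since $L$ is open, $X_t-D^\infty_t\notin L$ for dyadic $t$, and hence $X_t-D^L_t\notin L$ for all $t$. If $D$ also keeps the reserves out of $L$, induction gives $D^N\le D$, and so $D^L\le D$. $\square$

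We call $D^L$ the *band strategy* of $L$, and write $v_L$ for its value. The components of $L$ are the lump-sum regions, and their left endpoints are the *barriers*. For $L=(b,\infty)$ we obtain the barrier strategy $(\overline X-b)^+$.

## 3. The HJB equation and the main result

Formally, the HJB equation is
$$\min\{(q-\Gamma)v,\ v'-1\}=0\quad\text{on }(0,\infty),\qquad v=w\quad\text{on }(-\infty,0).\tag{3.1}$$
Let $\mathcal V$ be the set of functions $v:\mathbb R\to\mathbb R$ that equal $w$ on $(-\infty,0)$ and for which $\varphi(x)=v(x)-x$ is bounded, nondecreasing and right-continuous on $\mathbb R_+$. For $v\in\mathcal V$ put
$$L(v)=\{x>0:\varphi\text{ is constant near }x\}.$$

For $\chi\in C_c^\infty(0,\infty)$ let $v^\chi(x)=\int v(x+y)\chi(y)\,dy$. We define $(q-\Gamma)v$ to be the distribution $\chi\mapsto(q-\Gamma)v^\chi(0)$ on $(0,\infty)$. On $L(v)$ it is given pointwise by (2.1), by Fubini's theorem. If this distribution is a function $g$, then $(q-\Gamma)v^\chi=g^\chi$ on $\mathbb R_+$, and we write
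$$\bar g(x)=\operatorname*{ess\,lim\,sup}_{y\downarrow x}g(y),\qquad x\ge0 .$$
The function $\bar g$ is upper semicontinuous from the right.

**Definition 3.1.** A function $v\in\mathcal V$ is a *supersolution* of (3.1) if

- $g=(q-\Gamma)v$ is a function, and for each $\delta>0$ we have $0\le g(x)\le C_\delta(1+x)$ for a.e. $x\ge\delta$;
- $v(0)\ge w(0)$ when $X$ is of type I or II.

It is a *solution* if moreover, with $L=L(v)$, we have $\bar g=0$ on $(0,\infty)\setminus L$ and one of the following boundary conditions holds:

- **(B1)** $v(0)=w(0)$, and either $X$ is of type I, or $X$ is of type II and $L$ contains an interval $(0,a)$;
- **(B2)** $X$ is of type II or III, and $\bar g(0)=0$.

Thus at every $x>0$, either $v'=1$ near $x$ or $(q-\Gamma)v(x+)=0$. Our one hypothesis is

**(H)** $v_*(0)\ge w(0)$, or $\bar\nu$ is continuous on $(0,\infty)$.

By Lemma 2.2(iii), (H) can fail only if $X$ is of type III, the claim law has an atom and $w$ is not constant. Example 9.2 shows that there may then be no optimal strategy.

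For $v\in\mathcal V$ define a measure on $(0,\infty)$ by
$$\kappa_v(E)=\int_E(q+\bar\nu(s))\,ds+(w(0)-v(0))^+\,\nu(-E).$$

**Theorem 3.2.** *Assume (H), and extend $v_*$ by $w$ to $(-\infty,0)$.*

(i) *The value function $v_*$ is the unique solution and the smallest supersolution of (3.1).*

(ii) *The band strategy of $L_*=L(v_*)$ is optimal for every initial capital. It has a highest barrier $b^*=\max(\mathbb R\setminus L_*)<\infty$.*

(iii) *With $p=p_{L_*}$ and $\kappa=\kappa_{v_*}$,*
$$0\le(q-\Gamma)v_*(x)\le\kappa\big((p(x),x]\big)\qquad\text{for a.e. }x\text{ with }p(x)>0 .$$

(iv) *If $\int_0^1\bar\nu(s)\,ds<\infty$, then for each $N\ge1$ there is a band strategy $D^L$ with at most $N+2$ barriers such that*
$$\sup_{x\ge0}\,\big(v_*(x)-v_L(x)\big)\le\frac{\kappa((0,b^*])}{qN}<\infty .$$

The proof occupies the next two sections.

## 4. Verification

**Proposition 4.1.** *Let $v$ be a supersolution.*

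(i) *We have $v\ge v_*$.*

(ii) *Let $L\subset L(v)$ be open, and suppose that (B1) or (B2) holds for $v$ and $L$. Then $v\le v_L+\eta/q$ on $\mathbb R_+$, where $\eta=\sup\{\bar g(x):x>0,\ x\notin L\}$ and $\sup\varnothing=0$.*

*Proof.* Let $\chi_\varepsilon\in C_c^\infty(0,\varepsilon)$ be a probability density, and write $v^\varepsilon,g^\varepsilon$ for $v^{\chi_\varepsilon},g^{\chi_\varepsilon}$. On $\mathbb R_+$ we have $1\le(v^\varepsilon)'\le C_\varepsilon$ and $0\le g^\varepsilon(x)\le C_\varepsilon(1+x)$. As $\varepsilon\downarrow0$, we have $v^\varepsilon\to v$ on $\mathbb R$ and $\limsup g^\varepsilon\le\bar g$ on $\mathbb R_+$.

For a strategy $D$ with continuous part $D^c$ and a stopping time $\theta\le\tau$, Itô's formula gives
$$\begin{aligned}v^\varepsilon(x)=\mathbb E_x\Big[&e^{-q\theta}v^\varepsilon(U_\theta)+\int_0^\theta e^{-qt}g^\varepsilon(U_t)\,dt+\int_0^\theta e^{-qt}(v^\varepsilon)'(U_t)\,dD^c_t\\&+\sum_{0\le t\le\theta}e^{-qt}\big(v^\varepsilon(U_t+\Delta D_t)-v^\varepsilon(U_t)\big)\Big].\end{aligned}\tag{4.1}$$
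The local martingale term has mean zero because all the other terms are dominated by a multiple of $1+Z+Z'$. For the first term this domination is uniform in $\varepsilon\le1$.

(i) Use $g^\varepsilon\ge0$, $(v^\varepsilon)'\ge1$ and Lemma 2.2(i), and let $\varepsilon\downarrow0$. This gives
$$v(x)\ge\mathbb E_x\Big[e^{-q\theta}v(U_\theta)+\int_{[0,\theta]}e^{-qt}dD_t\Big].\tag{4.2}$$
Take $\theta=\tau$. We have $v(U_\tau)\ge w(U_\tau)$, since $U_\tau=0$ is possible only for types I and II. Hence $v\ge v_D$.

(ii) Write $D=D^L$ and $U=X-D$. Take $\delta>0$ under (B1) and $\delta=0$ under (B2). In either case $g(x)\le C(1+x)$ a.e. on $(\delta,\infty)$. Let $\tau_\delta$ and $\tau_\delta^N$ be the first times at which $U$ and $U^N$ enter $(-\infty,\delta)$.

*Step 1: the strategies $D^N$.* Apply (4.1) to $D^N$ with $\theta=\tau^N_\delta\wedge r$, so that the sum is finite. Since $L\subset L(v)$ and $v$ is right-continuous, $v(y)-v(p(y))=y-p(y)$ for all $y$. Letting $\varepsilon\downarrow0$ and then $r\to\infty$, we get
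$$v(x)\le\mathbb E_x\Big[\int_{[0,\tau^N_\delta]}e^{-qt}dD^N_t+\int_0^{\tau^N_\delta}e^{-qt}\bar g(U^N_t)\,dt+e^{-q\tau^N_\delta}v\big(U^N_{\tau^N_\delta}\big)\Big].\tag{4.3}$$

*Step 2: the limit $N\to\infty$.* We have $U^N\ge U$, and $U_t^N\downarrow U_t$ for all but countably many $t$. Right-continuity of $U$ then gives $\tau^N_\delta\downarrow\tau_\delta$. We bound the three terms in (4.3) in turn.

The first is at most $\int_0^\infty qe^{-qt}D_{t\wedge\tau^N_\delta}\,dt$, which decreases to $\int_{[0,\tau_\delta]}e^{-qt}dD_t$.

For a.e. $t<\tau_\delta$ we have $\limsup_N\bar g(U^N_t)\le\bar g(U_t)\le\eta$, because $U_t\notin L$. So the upper limit of the second term is at most $\eta/q$.

For the third term we may assume $\tau_\delta<\infty$. There are two cases.

- Suppose $U_{\tau_\delta}<0$. Then $\tau_\delta=\tau$ and $\Delta D_\tau=0$. Since $D_{\tau-}\le D^\infty_\tau\le D_\tau$, we have $U^N_\tau\downarrow U_\tau$. Thus $\tau^N_\delta=\tau$ for large $N$, and $v(U^N_\tau)\to w(U_\tau)$.
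- Suppose $U_{\tau_\delta}\ge0$. Under (B1), $v$ is nondecreasing on $\mathbb R$, so $v(U^N_{\tau^N_\delta})\le v(\delta)$. Under (B2), irregularity and the strong Markov property give $U^N_{\tau^N_0}<0$ a.s., so $v(U^N_{\tau_0^N})\le w(0)=w(U_\tau)$.

By Lemma 2.2(ii), the reverse Fatou lemma applies. Under (B2) this completes the proof. Under (B1) it gives
$$v(x)\le\frac\eta q+\mathbb E_x\Big[\int_{[0,\tau]}e^{-qt}dD_t+e^{-q\tau_\delta}R_\delta\Big],\qquad R_\delta=\begin{cases}w(U_\tau),&U_{\tau_\delta}<0,\\ v(\delta),&U_{\tau_\delta}\ge0.\end{cases}$$

*Step 3: the limit $\delta\downarrow0$ under (B1).* It remains to show that $e^{-q\tau_\delta}R_\delta\to e^{-q\tau}w(U_\tau)$ a.s. along a sequence $\delta\downarrow0$. This is clear if $\tau_\delta\to\infty$, or if $U_{\tau_\delta}<0$ for some $\delta$. On the remaining event $U_{\tau_\delta}\in[0,\delta]$ for every $\delta$. As $v(\delta)\to w(0)$, we must show there that $\tau_\delta\to\tau$ and $U_\tau=0$.

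Let $X$ be of type I. Then $\tau-\tau_\delta$ is at most the time that $X$ needs, after $\tau_\delta$, to fall by more than $\delta$. This time tends to $0$ in probability, so $\tau_\delta\uparrow\tau$. If $\tau_\delta=\tau$ for some $\delta$, then $U_\tau=0$. Otherwise $\Delta X_\tau=0$ by quasi-left-continuity, and $U_\tau=0$ by Lemma 2.2(i).

Let $X$ be of type II, with $(0,a)\subset L$ and $\delta<a$. Then $U_{\tau_\delta}=0$. If $\tau>\tau_\delta$, the right-continuous process $U$ would vanish on an interval, on which $X=D$ would be nondecreasing. This is impossible, since $X$ has downward jumps in every interval. Hence $\tau=\tau_\delta$. $\square$

## 5. Construction of the solution

The following result does not use (H).

**Proposition 5.1.** *There is a supersolution $v$ with the following properties, where $g=(q-\Gamma)v$ and $p=p_{L(v)}$.*

(a) *For a.e. $x$ with $p(x)>0$, we have $g(x)\le\kappa_v([p(x),x])$.*

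(b) *If $X$ is of type III, or of type II with $v(0)>w(0)$, then $g(x)\le\kappa_v((0,x])$ for a.e. $x>0$.*

(c) *If $X$ is of type I, then $v(0)=w(0)$.*

### 5.1. Compound Poisson approximation

Put $\gamma_n=\gamma-\int_{1/n<|z|\le1}z\,\nu(dz)$ for type I, and $\gamma_n=d$ for types II and III. Define the finite measure
$$\nu_n=\mathbf 1_{\{|z|>1/n\}}\nu+\Big(n\gamma_n^++\frac{n^2\sigma^2}2\Big)\delta_{1/n}+\Big(n\gamma_n^-+\frac{n^2\sigma^2}2\Big)\delta_{-1/n},$$
with total mass $\lambda_n$ and lower tail $\bar\nu_n$. For types II and III, $\nu_n\le\nu$ on $(-\infty,0)$. Let $X^n$ be the compound Poisson process with Lévy measure $\nu_n$, and let $\Gamma_n$ be its generator.

We have $\int_{|z|\le1}z\,\nu_n(dz)\to\gamma$. Also $\gamma_n/n\to0$ by dominated convergence, so $z^2\nu_n(dz)\to\sigma^2\delta_0+z^2\nu(dz)$ weakly on $[-1,1]$. Hence $X^n\to X$ in finite-dimensional distributions, and Lemma 2.2(ii) holds for $X^n$ uniformly in $n$. By Taylor's formula and (2.2),
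$$\Gamma_nf_n(0)\to\Gamma f(0)\quad\text{if }f_n\to f\text{ in }C^2_{\rm loc}\text{ and }|f_n(z)|\le C(1+z^++|w(z\wedge0)|).\tag{5.1}$$

Let $\ell=w(0)$ for types I and II, and $\ell=-\infty$ for type III. Put
$$T_nf(y)=\frac1{q+\lambda_n}\int f(y+z)\,\nu_n(dz),$$
and consider the equation
$$V_n(x)=x+\max\Big\{\ell,\ \sup_{0\le y\le x}\big(T_nV_n(y)-y\big)\Big\},\qquad x\ge0,\tag{5.2}$$
with $V_n=w$ on $(-\infty,0)$. For $f\in\mathcal V$, the function $T_nf(y)-y$ is finite, right-continuous and bounded above on $\mathbb R_+$. So the right side of (5.2) maps $\mathcal V$ into itself. It is a contraction in the uniform distance, with constant $\lambda_n/(q+\lambda_n)$. Let $V_n\in\mathcal V$ be its fixed point, and put $\varphi_n(x)=V_n(x)-x$.

Equation (5.2) is the Bellman equation of the dividend problem for $X^n$ in which payments are made only at time $0$ and at jump times. At these times the company may also pay out everything and close, with terminal payoff $\ell$. Iterating (5.2) shows that $V_n$ is the value of this problem. Measurable near-maximizers exist because $y$ may be restricted to $\mathbb Q\cup\{x\}$. Lemma 2.2(ii) therefore gives
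$$\sup_n\sup_{x\ge0}|\varphi_n(x)|<\infty.\tag{5.3}$$

### 5.2. The two-point estimate

On $\mathbb R_+$ put
$$g_n=(q-\Gamma_n)V_n=(q+\lambda_n)(V_n-T_nV_n)\ge0 .$$

**Lemma 5.2.** *Let $0\le y\le x$. Suppose that $\varphi_n(y)<\varphi_n(x)$, or that $y=0$ and $\varphi_n(x)>\ell$. Then*
$$g_n(x)\le\int_y^x(q+\bar\nu_n(s))\,ds+\int_{[-x,-y)}\big(w(0)-\varphi_n(x+z)\big)^+\nu_n(dz).\tag{5.4}$$

*Proof.* In both cases (5.2) gives $\varphi_n(x)=\sup_{y\le u\le x}(T_nV_n(u)-u)$. Therefore
$$g_n(x)=\sup_{y\le u\le x}\Big\{q(x-u)+\int\big[x-u-V_n(x+z)+V_n(u+z)\big]\nu_n(dz)\Big\}.$$
We bound the integrand in three ranges of $z$.

- For $z\ge-u$ it is at most $0$, because $\varphi_n$ is nondecreasing.
- For $z<-x$ it is at most $x-u$, because $w$ is nondecreasing.
- For $-x\le z<-u$ it is at most $(-z-u)+w(0)-\varphi_n(x+z)$.

Since $\int\big(((-z)\wedge x)-u\big)^+\nu_n(dz)=\int_u^x\bar\nu_n(s)\,ds$, the expression in braces is at most the right side of (5.4) with $u$ in place of $y$. That bound is largest at $u=y$. $\square$

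The last term in (5.4) vanishes for types I and II, where $\varphi_n\ge w(0)$. For type III it is at most $C\bar\nu(0)$.

**Lemma 5.3.** *For $\delta\in(0,1)$ there is a constant $C_\delta$ such that $g_n(x)\le C_\delta(1+x)$ for all $x\ge\delta$ and $n>2/\delta$.*

*Proof.* If $\varphi_n(\delta/2)<\varphi_n(x)$, apply Lemma 5.2 with $y=\delta/2$. Otherwise $V_n(x+z)-V_n(x)\ge z$ for all $z\ge-\delta/2$. Then, by (5.3),
$$g_n(x)\le qV_n(x)-\int_{z\ge-\delta/2}z\,\nu_n(dz)+\int_{z<-\delta/2}\big(x+C+|w(z)|\big)\nu(dz).$$
The first integral is bounded in $n$, and the second is at most $C_\delta(1+x)$ by (2.2). $\square$

### 5.3. Proof of Proposition 5.1

By Helly's theorem and Lemma 5.3, we can pass to a subsequence along which $\varphi_n$ converges pointwise and $g_n$ converges to some $g$ weakly* in $L^\infty$ on compact subsets of $(0,\infty)$. By Fatou's lemma, $0\le g\le\limsup_ng_n$ a.e.

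Let $\varphi$ be the right-continuous version of $\lim\varphi_n$, and let $v\in\mathcal V$ equal $x+\varphi(x)$ on $\mathbb R_+$. Applying (5.1) to $V_n^\chi$ shows that $(q-\Gamma)v=g$. As $v(0)\ge\ell$, the function $v$ is a supersolution.

(a) Discarding countably many points, take $x>0$ such that $\varphi$ is continuous at $x$, $\nu(\{-x\})=0$, and $x$ is not the right endpoint of a component of $L(v)$. If $0<y<p(x)$, then $\varphi(y)<\varphi(x)$. Hence $\varphi_n(y)<\varphi_n(x)$ for large $n$, and (5.4) applies. Since $\lim_n\varphi_n(s)\ge v(0)$ for every $s>0$, bounded convergence gives
$$\limsup_ng_n(x)\le\kappa_v((y,x]).$$
Let $y\uparrow p(x)$.

(b) Here $\varphi_n(x)>\ell$ for large $n$, and $\bar\nu_n\le\bar\nu$. The same argument therefore works with $y=0$.

(c) Fix $t>0$, and let $E_n$ be the event that $X^n\ge0$ on $[0,t]$. Off $E_n$ the company is ruined or closed by time $t$, so the discounted payoff of any policy is at most $\overline X{}^n_t+e^{-qt}w(0)$. On $E_n$ it is at most
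$$\overline X{}^n_t+\int_0^\infty qe^{-qs}\sup_{u\le s}\big(X^n_{t+u}-X^n_t\big)\,ds,$$
and this integral is independent of $E_n$. Hence
$$V_n(x)\le x+C(\sqrt t+t)+e^{-qt}w(0)+C\,\mathbb P_x(E_n).$$
Convergence of finite-dimensional distributions gives
$$\limsup_n\mathbb P_x(E_n)\le\mathbb P_x\big(X_s\ge0\text{ for all rational }s\le t\big).$$
By regularity, the right side tends to $0$ as $x\downarrow0$. Letting $n\to\infty$, $x\downarrow0$ and $t\downarrow0$, in this order, yields $v(0)\le w(0)$. $\square$

### 5.4. Proof of Theorem 3.2

Let $v$ be as in Proposition 5.1, with $L=L(v)$ and $\kappa=\kappa_v$. By Proposition 4.1(i), $v(0)\ge v_*(0)$. So (H) implies that $\kappa$ has no atoms.

Let $x>0$ with $x\notin L$. Then $p(y)\ge x$ for $y>x$, and (a) gives
$$g(y)\le\kappa((x,y])\qquad\text{for a.e. }y>x.\tag{5.5}$$
Hence $\bar g(x)=0$.

We next check the boundary condition. For type I, (c) gives (B1). For types II and III, $\kappa$ is finite near $0$. If (b) applies, or if $L$ contains no interval $(0,a)$, then $g(x)\le\kappa((0,x])$ a.e. and (B2) holds. In the remaining case $X$ is of type II, $v(0)=w(0)$ and $L$ contains an interval $(0,a)$, which is (B1).

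Thus $v$ is a solution. By Proposition 4.1, every solution $u$ satisfies $v_*\le u\le v_{L(u)}\le v_*$, and every supersolution dominates $v_*$. This proves (i), (iii) and the optimality in (ii).

To see that $b^*<\infty$, fix a probability density $\chi\in C_c^\infty(0,1)$. On $\mathbb R_+$ the first two derivatives of $v^\chi$ are bounded, and $v^\chi(x+z)-v^\chi(x)\le z^++C$ for all $z$. Hence $(q-\Gamma)v^\chi(x)\ge qx-C$. If $x\ge1$ and $x\notin L$, then (5.5) gives $(q-\Gamma)v^\chi(x)\le\kappa((x,x+1])\le C$. So such points $x$ form a bounded set.

For (iv), keep the unbounded component of $L_*$, the component with left endpoint $0$ if there is one, and the $N$ other components of largest $\kappa$-measure (all of them if there are fewer). On each discarded component, (iii) gives $\bar g\le\kappa((0,b^*])/N$. Now apply Proposition 4.1(ii). $\square$

## 6. Optimality of a single barrier

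Nothing beyond (2.2) is assumed in this section about the drift, the Gaussian part or the upward jumps. We count the zero function as log-convex.

**Theorem 6.1.** *Suppose that $v_*(0)\ge w(0)$ and that one of the following holds:*

(a) *$\bar\nu$ is log-convex on $(0,\infty)$, and $w$ is convex with $w'(0-)<\infty$;*

(b) *$\bar\nu$ is convex on $(0,\infty)$, and $w(x)-x$ is nondecreasing.*

*Then either $L_*=(b^*,\infty)$, or $L_*=(0,a)\cup(b^*,\infty)$ with $0<a\le b^*$. The second form is possible only under (B1). In case (a) it also requires $w'(0-)>1$.*

In the second form, the company pays out everything and is ruined at once when its reserves enter $(0,a)$. Case (b) asks only for a nonincreasing density of the claims, where [3, Corollary 9.6] asks for a convex one.

**Corollary 6.2.** *If $w=0$ and $\bar\nu$ is log-convex, then a barrier strategy is optimal for every initial capital.*

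Mixtures of log-convex functions are log-convex, so a log-convex density has a log-convex tail. Corollary 6.2 therefore proves the conjecture of [21].

*Proof of Theorem 6.1.* Write $v=v_*$, and suppose that $(b,a)$ is a bounded component of $L_*$. Let $u=v$ on $(-\infty,b]$ and $u(x)=x+\varphi(b)$ for $x>b$. Put $G(x)=(q-\Gamma)u(x)$ for $x>b$.

*Step 1: $G$ cannot be nondecreasing.* The function $\psi=v-u$ is nondecreasing. It vanishes on $(-\infty,a)$ and equals a constant $\alpha>0$ on $[b^*,\infty)$. On $(b,a)$ we have
$$g=G-I,\qquad I(x)=\int\psi(x+z)\,\nu(dz),\tag{6.1}$$
where $I$ is finite, nonnegative and nondecreasing. On $(b^*,\infty)$ the function $\psi$ is at its maximum, so $g\ge G+q\alpha$ there.

The pointwise version of $g$ on $L_*$ is right-continuous, and hence nonnegative everywhere on $L_*$. So $G\ge0$ on $(b,a)$. Since $\bar g(b^*)=0$, the function $G$ takes negative values to the right of $b^*$. This proves the claim.

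*Step 2: the derivative of $G$.* Under either hypothesis $\bar\nu$ is convex. Let $n$ be minus its right derivative. Let $m$ be the signed Stieltjes measure of $u(y)-y$. It vanishes on $(b,\infty)$ and equals $dw(y)-dy$ on $(-\infty,0)$. It is nonnegative on $[0,b]$, because $v(0)\ge w(0)$. For $b<x<x'$, formula (2.1) and Fubini's theorem give
$$G(x')-G(x)=q(x'-x)-\int_{z<0}m\big((x+z,x'+z]\big)\,\nu(dz)=\int_x^{x'}(q-\rho(s))\,ds,$$
where
$$\rho(s)=\int_{(-\infty,b]}n(s-y)\,m(dy).$$
We claim that
$$b<s<s'\ \text{ and }\ \rho(s)\le q\quad\Longrightarrow\quad\rho(s')\le q.\tag{6.2}$$

In case (b), $m\ge0$ and $n$ is nonincreasing, so $\rho$ is nonincreasing. In case (a) we may assume $\bar\nu>0$, since otherwise $\rho=0$. Integration by parts gives
$$\frac{\rho(s)}{\bar\nu(s)}=\int_{[0,b]}\frac{n(s-y)}{\bar\nu(s-y)}\,\frac{\bar\nu(s-y)}{\bar\nu(s)}\,m(dy)+w'(0-)-1-\int_{(-\infty,0)}\frac{\bar\nu(s-y)}{\bar\nu(s)}\,w''(dy).\tag{6.3}$$
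By log-convexity, $n/\bar\nu$ is nonincreasing. Also $\bar\nu(s-y)/\bar\nu(s)$ is nonincreasing in $s$ for $y\ge0$ and nondecreasing in $s$ for $y<0$. Hence $\rho/\bar\nu$ is nonincreasing. So $\rho(s')\le\rho(s)\bar\nu(s')/\bar\nu(s)$, which gives (6.2).

*Step 3: conclusion.* Suppose that $\bar g(b)=0$. By (6.1), $G(b+)=I(b+)\le G(x)$ for $x\in(b,a)$. Hence there are points $s>b$, arbitrarily close to $b$, with $\rho(s)\le q$. By (6.2), $G$ is nondecreasing, contradicting Step 1.

Therefore $\bar g(b)\neq0$. By Theorem 3.2, this forces $b=0$ and (B1). In particular $m(\{0\})=0$. In case (a), formula (6.3) now gives $\rho\le(w'(0-)-1)\bar\nu$. If $w'(0-)\le1$, this again contradicts Step 1. $\square$

## 7. Which band structures occur

Theorem 3.2 says of $L_*$ only that it is open and contains a half-line. We now show that the band strategy of every such set is optimal in some model.

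In this section $w=0$, and $X$ is a Cramér–Lundberg process with premium rate $c$. Put $k=q+\bar\nu$, and let $*$ denote convolution on $\mathbb R_+$. If $v\in\mathcal V$ is absolutely continuous on $\mathbb R_+$ with $v'=1+h$, then integration by parts gives
$$g=(q-\Gamma)v=v(0)k+k*(1+h)-c(1+h).\tag{7.1}$$
If $h$ is continuous with compact support, then letting $\varepsilon\downarrow0$ in (4.1) shows that, for every strategy $D$,
$$v(x)-v_D(x)=\mathbb E_x\Big[\int_0^\tau e^{-qt}\big(g(U_t)\,dt+h(U_t)\,dD_t^c\big)+\sum_{t\le\tau}e^{-qt}\int_{U_t}^{U_t+\Delta D_t}h(y)\,dy\Big].\tag{7.2}$$

**Theorem 7.1.** *Let $q>0$, and let $L\subset(0,\infty)$ be an open set containing a half-line. Put $O=(0,\infty)\setminus\overline L$. There is a Cramér–Lundberg model, with positive safety loading and a positive $C^\infty$ claim density, in which $v_*\in C^\infty(\mathbb R_+)$ and*
$$\{v_*'>1\}=O,\qquad\{(q-\Gamma)v_*>0\}=L .$$
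*In this model $D^L$ is optimal. Before ruin, every optimal strategy spends zero time in $L$ and pays nothing while in $O$.*

For instance, $L$ may be the complement in $(0,\infty)$ of a Cantor set, and $O$ may have countably many components arranged in any order type.

*Proof.* Let $b=\max(\mathbb R\setminus L)$. Choose smooth functions $h_0,g_0\ge0$ on $\mathbb R$ with $\{h_0>0\}=O$ and $\{g_0>0\}=L\cap(0,b)$. Choose a smooth function $\vartheta$ that equals $1$ on $[0,b]$, takes values in $[0,1)$ on $(b,\infty)$, and vanishes on $[b+1,\infty)$.

Take $\lambda>qe^{b+1}$ and $c=\lambda+q$, and put
$$\bar\nu_0(x)=e^{-x}\Big(\lambda-q\int_0^xe^y\vartheta(y)\,dy\Big),\qquad k_0=q+\bar\nu_0 .$$
Then $\bar\nu_0>0$, $\bar\nu_0'=-\bar\nu_0-q\vartheta<0$ and $\int_0^\infty\bar\nu_0<c$. The function
$$g_1:=k_0+k_0*1-c=q*(1-\vartheta)$$
vanishes on $[0,b]$, and is positive and increasing on $(b,\infty)$.

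Let $k_\varepsilon$ solve the linear Volterra equation
$$k_\varepsilon+k_\varepsilon*(1+\varepsilon h_0)=c(1+\varepsilon h_0)+g_1+\varepsilon g_0 .$$
Its data are smooth. Hence $k_\varepsilon$ is smooth, and $k_\varepsilon\to k_0$ locally uniformly with all derivatives as $\varepsilon\downarrow0$. Let $\zeta$ be a smooth function of compact support that equals $1$ on $[0,b+1]$, and define
$$\bar\nu=\bar\nu_0+\zeta\,(k_\varepsilon-k_0).$$
For small $\varepsilon$ we have $\bar\nu'<0$, $\bar\nu(\infty)=0$ and $\int_0^\infty\bar\nu<c$. So $\bar\nu$ defines a model of the required kind.

Let $v(0)=1$ and $v'=1+\varepsilon h_0$. By (7.1), $g=g_1+\varepsilon g_0$ on $[0,b+1]$. Since $h_0$ and $\zeta$ have compact support, $g-g_1\to0$ uniformly on $\mathbb R_+$. Hence, for small $\varepsilon$, we have $g\ge0$ and $\{g>0\}=L$.

Thus $v$ is a supersolution, $L\subset L(v)$, and (B2) holds. Proposition 4.1 gives $v=v_*=v_L$. The last assertion follows from (7.2). $\square$

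**Remark 7.2.** Given $j$, take $\lambda$ large and then $\varepsilon$ small. The claim density $f$ then satisfies $(-1)^if^{(i)}>0$ for $0\le i\le j$. So the complete monotonicity in Loeffen's theorem [13] cannot be weakened to monotonicity of any finite order.

Smoothness cannot be strengthened to analyticity in Theorem 7.1.

**Proposition 7.3.** *If the claim density extends analytically to a neighborhood of $\mathbb R_+$, then $L_*$ has finitely many components.*

*Proof.* By Theorem 3.2, $g=(q-\Gamma)v_*$ is bounded on bounded sets. As distributions, $cv_*'$ and $-g$ differ by a locally bounded function. So $v_*$ is locally Lipschitz on $\mathbb R_+$ and (7.1) applies.

Put $F=v_*(0)k+k*1-c$. The continuous function $H=F+k*h$ equals $g+ch$ a.e. Hence $0\le h\le H/c$ a.e., and $H$ vanishes at every barrier.

Suppose that there are infinitely many barriers. They accumulate at some $x_0\le b^*$. The function
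$$\Phi(x)=F(x)+\int_0^{x_0}k(x-y)h(y)\,dy$$
is analytic near $[x_0,\infty)$ and tends to infinity as $x\to\infty$. So $\Phi(x)\sim\beta(x-x_0)^j$ as $x\to x_0$, for some $\beta\ne0$ and $j\ge0$. For $x\ge0$ near $x_0$,
$$|H(x)-\Phi(x)|=\Big|\int_{x_0}^xk(x-y)h(y)\,dy\Big|\le C\Big|\int_{x_0}^xH(y)\,dy\Big|.$$
Gronwall's inequality gives $H(x)=O(|x-x_0|^j)$, and the same estimate then gives $H\sim\Phi$. Thus the zeros of $H$ cannot accumulate at $x_0$, a contradiction. $\square$

## 8. Fixed transaction costs

Suppose now that each payment costs $K>0$. Strategies are step processes, and $K\sum_{t\le\tau}e^{-qt}\mathbf 1_{\{\Delta D_t>0\}}$ is subtracted from the payoff. Let $v_K$ be the value function, and put
$$Mf(x)=\sup_{0\le y\le x}\{f(y)+x-y\}-K .$$

**Theorem 8.1.** *Suppose that $X$ is neither constant nor a compound Poisson process. Then $v_K$ is continuous on $\mathbb R_+$, and the following strategy is optimal. Pay nothing outside the closed set $\{v_K=Mv_K\}$. On entering this set at $x$, pay down to the smallest maximizer of $v_K(y)-y$ on $[0,x]$.*

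Let $T=\inf\{t\ge0:X_t<0\}$, and let $f_0(x)=\mathbb E_x[e^{-qT}w(X_T)]$ be the Gerber–Shiu function. The proof uses the following lemma, which is proved in the Appendix.

**Lemma 8.2.** *Let $X$ be as in Theorem 8.1. Let $R\ge0$ be continuous on $\mathbb R_+$ with at most linear growth, and with $R(0)=0$ if $X$ is of type I. Then $f_0$ and the function*
$$\mathcal SR(x)=\sup_\theta\mathbb E_x\big[e^{-q\theta}R(X_\theta);\ \theta<T\big],$$
*where $\theta$ ranges over stopping times, are continuous on $\mathbb R_+$.*

*Proof of Theorem 8.1.* The operator $\mathcal Tf=f_0+\mathcal S\big((Mf-f_0)^+\big)$ is monotone, convex and nonexpansive in the uniform distance. Let $v$ be the supersolution of Proposition 5.1, and put $F=v+K$. Then $MF=v\ge f_0$, and (4.2) with $D=0$ gives $\mathcal TF\le v=F-K$.

The iterates $f_{j+1}=\mathcal Tf_j$ therefore increase and are bounded by $v$. They are continuous by Lemma 8.2, since $v(0)=f_0(0)$ for type I. As $f_1(x)\ge x+f_0(0)-K$, there is a constant $C_0>K$ with $F-f_j\le C_0$ for all $j\ge1$.

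We use the convexity argument of Hanouzet and Joly [10]. If $f_{j+1}-f_j\le\alpha(F-f_j)$ with $\alpha\in[0,1]$, then $f_{j+2}\le(1-\alpha)f_{j+1}+\alpha(F-K)$. Hence
$$f_{j+2}-f_{j+1}\le\alpha(1-K/C_0)(F-f_{j+1}).$$
Starting from $\alpha=1$, we see that $f_j$ converges uniformly to a continuous function $f$. It satisfies $f=\mathcal Tf$ and $f\ge Mf$. Extend $f$ by $w$.

With $R=(Mf-f_0)^+$, the reward $e^{-qt}R(X_t)\mathbf 1_{\{t<T\}}$ is right-continuous, has an integrable supremum and vanishes at infinity. It is also left-continuous along stopping times. Indeed, $X$ is quasi-left-continuous, and $X_T=0$ is possible only for type I, where $R(0)=0$.

For such a reward, the Snell envelope is a supermartingale, and a martingale until it first meets the reward [16, Section 2]. Here the envelope is $e^{-qt}(f-f_0)(X_t)\mathbf 1_{\{t<T\}}$, and it stays at zero once it is zero. Consequently $e^{-q(t\wedge T)}f(X_{t\wedge T})$ is a supermartingale, and a martingale until $X$ enters $\{f=Mf\}$. Applying this between payments, and $f\ge Mf$ at payments, gives $f\ge v_K$.

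Now follow the strategy in the statement with $f$ in place of $v_K$. Each payment leads to a point $y$ with $Mf(y)=f(y)-K$, so the payment times $\theta_1<\theta_2<\cdots$ are well defined. Set $\theta_i=\infty$ if the $i$th payment is not made. For every $j$,
$$f(x)=\mathbb E_x\Big[\sum_{i\le j}e^{-q\theta_i}(\Delta D_{\theta_i}-K)+e^{-q(\theta_j\wedge\tau)}f(U_{\theta_j\wedge\tau})\Big].$$
By Lemma 2.2(ii), this implies $\mathbb E_x\sum_ie^{-q\theta_i}<\infty$, so $\theta_j\to\infty$. Letting $j\to\infty$ shows that the strategy has value $f$. Hence $f=v_K$. $\square$

## 9. Examples

### Example 9.1. Infinitely many bands

Take $w=0$, $q=1$, $c=10$ and no transaction costs. Let $s$ be a Lipschitz function on $\mathbb R_+$ that vanishes outside $(1,2)$, with $|s|\le10^{-3}$ and $|s'|\le6\cdot10^{-3}$. With
$$Af(x)=f(x)-\int_0^xe^{y-x}f(y)\,dy,$$
define
$$\bar\nu(x)=\begin{cases}10e^{-x}-1+As^-(x)+10A^2s^+(x),&0\le x\le2,\\ \bar\nu(2)\,e^{2-x},&x>2.\end{cases}$$

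We have $\|Af\|_\infty\le2\|f\|_\infty$ and $(Af)'=f'-Af$. So $As^-+10A^2s^+$ is bounded in absolute value by $0.05$, and its derivative by $0.13$. Since $10e^{-2}>1.35$, the function $\bar\nu$ is positive and decreasing. It defines a Cramér–Lundberg model with claim rate $9$, a bounded claim density, and $\int_0^\infty\bar\nu<8<c$.

Let $v(x)=1+x+\int_0^xs^+(y)\,dy$. On $[0,2]$, the identity $Af+1*Af=f$ gives
$$k+k*1=10+s^-+10As^+.$$
On $[0,1]$ we have $s=0$ and $k(x)=10e^{-x}$. Hence $k*s^+=10(s^+-As^+)$ on $[0,2]$. By (7.1), $g=s^-$ on $[0,2]$. For $x>2$,
$$g'=1+k'*s^+\ge1-9\cdot10^{-3}>0 .$$
Proposition 4.1 shows that $v=v_*$, and that $D^L$ is optimal for $L=\{s<0\}\cup(2,\infty)$. By (7.2), no optimal strategy pays in $\{s>0\}$ or waits in $\{s<0\}$.

Now choose
$$s(x)=10^{-3}(2-x)^2\sin\frac{\pi}{2-x},\qquad 1<x<2 .$$
The optimal strategy has the infinitely many continuation bands
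$$\Big(2-\frac1{2j},\ 2-\frac1{2j+1}\Big),\qquad j\ge1,$$
separated by lump-sum regions. This solves the problem posed in [3, Remark 11.4].

If $s(x)$ is replaced by $s(3-x)$, the bands decrease to the level $1$, and none of them is the lowest. The recursion in [3, Section 11] adds bands in increasing order, with restarts at limit points, so it cannot produce this strategy. A more general notion of band strategy, such as that of Lemma 2.3, is thus needed even in the Cramér–Lundberg model.

### Example 9.2. Hypothesis (H) cannot be dropped

Let $X_t=x+2t-N_t$, where $N$ is a Poisson process of rate one. Take $q=1$, $w(y)=\mu y$ and no transaction costs. We show that, for large $\mu$, no strategy is optimal at $x=1$.

From reserves $s\ge0$, the discounted dividends are at most $s+2$. If $s\le1/2$, a claim before time $1/8$ leaves a deficit of at least $1/4$. So there is $\beta>0$, independent of $\mu$, such that the expected payoff from reserves $s$ is at most
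$$u(s)=\begin{cases}\mu s,&s<0,\\ s+2-\beta\mu\,\mathbf 1_{\{s\le1/2\}},&s\ge0.\end{cases}$$
Fix $\mu>\max(2,6/\beta)$.

Start from $x=1$. Before the first claim, the reserves under any strategy follow a deterministic path $1+s(t)$, with $s(0)\le0$ and $s(t)-2t$ nonincreasing. Conditioning on the first claim and integrating by parts gives
$$v_D(1)\le1+\int_0^\infty e^{-2t}F(s(t))\,dt,\qquad F(s)=u(s)-2s .$$
Here $F\le2$ everywhere, $F<0$ on $(-\infty,0)$, and $F<-4$ on $[0,1/2]$.

If $s(t)\le1/2$ for all $t$, the integral is negative. Otherwise let $t_1=\inf\{t:s(t)>1/2\}$. Then $t_1\ge1/4$, and $s(t)\in[0,1/2]$ on $[t_1-1/4,t_1)$. The integral over $[0,t_1]$ is less than $-e^{-2t_1}$, and the integral over $[t_1,\infty)$ is at most $e^{-2t_1}$. In both cases $v_D(1)<1$.

On the other hand, the barrier strategy at $1-\delta$ has value $1+\delta-\mu\delta/2$, which tends to $1$ as $\delta\downarrow0$. Hence $v_*(1)=1$, and the supremum is not attained. This model satisfies the standing assumptions of [3], so a hypothesis such as (H) is needed in the spectrally negative case too.

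## Appendix: Proof of Lemma 8.2

Work under $\mathbb P_0$, and let $T_x=\inf\{t:x+X_t<0\}$. We use two facts about nonconstant Lévy processes that are not compound Poisson.

- The potential measures have no atoms [7, Proposition I.15]. By the compensation formula, a.s. no jump starts or ends in a given countable set.
- For $x>0$, a.s. $T_x=\inf\{t:x+(X_t\wedge X_{t-})\le0\}$ [17, Lemma 49.6].

Let $x_i\to x$ in $\mathbb R_+$. The second fact and the right-continuity of $x\mapsto T_x$ give $T_{x_i}\to T_x$ a.s. On $\{T_x<\infty\}$, a.s. one of two cases occurs.

1. We have $x+X_{T_x}<0$. If $x>0$, the jump at $T_x$ starts from a positive level and ends at a continuity point of $w$. If $x=0$, then $x_i\ge x$ and we use the right-continuity of $w$. Either way, $T_{x_i}=T_x$ for large $i$, and $w(x_i+X_{T_x})\to w(x+X_{T_x})$.
2. We have $x+X_{T_x}=0$. Then $X$ is continuous at $T_x$. By the strong Markov property $X$ is of type I, so $R(0)=0$.

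In both cases, and also on $\{T_x=\infty\}$, the discounted penalties converge, and
$$\sup_{t\ge0}e^{-qt}\Big|R(x_i+X_t)\mathbf 1_{\{t<T_{x_i}\}}-R(x+X_t)\mathbf 1_{\{t<T_x\}}\Big|\to0 .$$
Dominated convergence, justified by Lemma 2.2(ii), proves both assertions. $\square$
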